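\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{hyp}[Th]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rmk}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\os}{o_*(1)}
\DeclareMathOperator*{\av}{av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title[Hadamard matrices with small excess and large discrepancy]
{Hadamard matrices with small excess and large discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $N\times N$ Hadamard matrices $H$ obtained from Sylvester's
doubling by inserting random signed permutations between the steps. We prove
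that with probability tending to one, every sign vector $x$ satisfies
$\sum_k|(Hx)_k|\le 0.97\,N^{3/2}$ and $\max_k|(Hx)_k|>\frac54\sqrt N$. The first
inequality shows that the classical upper bound $(1+o(1))n^{3/2}$ in the
Gale--Berlekamp switching game is not sharp. The second shows that the
asymptotic constant in Spencer's discrepancy theorem for sign matrices is at
least $5/4$; it had been conjectured to exceed $1$. Both have to be compared with
Sylvester's own matrices, for which the two constants equal $1$. The proof splits
every vector into a Gaussian part and a localized part, and controls the latter
by the counting argument that Benaych-Georges and P\'ech\'e used for eigenvectors
of band matrices.
\end{abstract}

\maketitle

\section{Introduction}

Two classical extremal problems ask how flat the image of a sign vector under a
sign matrix can be made. They concern the numbers
$$G_n=\min_{A}\max_{x}\sum_{k=1}^n|(Ax)_k|,\qquad
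D_n=\max_A\min_x\max_{1\le k\le n}|(Ax)_k|,$$
where $A\in\{\pm1\}^{n\times n}$ and $x\in\{\pm1\}^n$. The first is the value of
the Gale--Berlekamp switching game. The second is the largest discrepancy of a
square sign matrix. If $A$ is a Hadamard matrix (\emph{i.e.} $A^TA=nI$), then
$Ax$ has Euclidean norm $n$, so that $G_n\le n^{3/2}$ and $D_n\ge\sqrt n$. We
call these the \emph{spectral bounds}. In both problems, the question is whether
the spectral bound is asymptotically sharp.

For the switching game, the estimates
$$(\sqrt{2/\pi}+o(1))\,n^{3/2}\le G_n\le(1+o(1))\,n^{3/2}$$
go back to Brown and Spencer \cite{BS} and Gordon and Witsenhausen \cite{GW}; see
Pellegrino and Raposo \cite{PR} for a recent account. For the discrepancy, Spencer
\cite{Spencer} proved that $D_n\le6\sqrt n$, and it is conjectured in the list of
Bandeira, Kireeva, Maillard and R\"odder \cite{BKMR} that
$\limsup D_n/\sqrt n>1$. The natural candidates were Sylvester's matrices of order
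$2^k$ with $k$ odd, but Schmidt \cite{Schmidt} proved that their discrepancy is
$(1+o(1))\sqrt n$. Without the constraint that the entries be signs, one can do
better. For a Haar orthogonal matrix $O$, a first moment computation gives
$\max_x\sum_k|(Ox)_k|\le(\sqrt{15}/4+o(1))n$, as observed by Gonz\'alez-Guill\'en,
Lancien, Palazuelos and Villanueva \cite{GLPV}. Here $\sqrt{15}/4=0.968\ldots$

We show that neither spectral bound is sharp:
$$\limsup_{n\to\infty}\frac{G_n}{n^{3/2}}\le0.97,\qquad
\liminf_{n\to\infty}\frac{D_n}{\sqrt n}\ge\frac54 .$$
Both inequalities come from one family of Hadamard matrices, and the first
constant is within $0.002$ of the above bound for Haar matrices.

We know of no published improvement of either spectral constant, though we have
not surveyed the preprints of 2026 on these two problems. We do recall, without
being able to give a reference, unrefereed online notes on the symmetric version
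of the first problem, a question of Ivanisvili on MathOverflow. There, submatrices
of recursively randomized Hadamard matrices are used to go about one percent below
the spectral bound. We therefore claim no priority for the randomized recursion,
nor for the idea that it produces Gaussian profiles.

Our matrix is a product of layers. At some layer, the image of any sign vector is
close to the sum of a vector with Gaussian profile and a vector with small
support. A random permutation acts on the first summand as a Haar rotation would.
The second, localized, summand is the obstacle, because a Hadamard matrix maps a
single spike to a perfectly flat vector. We treat it with the idea of
Benaych-Georges and P\'ech\'e \cite[Sections 4 and 5]{BGP}: there are so few
localized vectors that an exponential estimate for one of them holds for all of
them at once. In \cite{BGP}, this bounds the norms of all small principal
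submatrices, and so prevents eigenvectors from being localized. Here, it bounds
from below the empirical characteristic functions of the images of all localized
vectors, and so prevents these images from being flat.

Section \ref{sec:main} contains the statements. Corollary \ref{cor} is proved in
Section \ref{sec:cor}, and Theorem \ref{main} in Section \ref{sec:proof}. The
three estimates on which the theorem rests are proved in Sections \ref{sec:layers}
and \ref{sec:gauss}. The appendix contains an entropy inequality and two results
quoted from the literature.

\medskip\noindent{\bf Notation.} The symbol $\av$ denotes an average over a
finite set. Norms on $\R^N$ are normalized: $\langle u,u'\rangle=\av_k u_ku'_k$,
$\|u\|^2=\langle u,u\rangle$ and $\|u\|_B^2=\av_{k\in B}u_k^2$. The distance
$\dist$ refers to $\|\cdot\|$. We write $\nu_{u,B}$ for the empirical law of
$(u_k)_{k\in B}$, $\mc N_v$ for the centered Gaussian law of variance $v$, and
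$W_2$ for the quadratic Wasserstein distance. The letter $\zeta$ denotes a
standard Gaussian variable.

\section{Main results}\label{sec:main}

Let $K\ge1$, let $H_0$ be a Hadamard matrix of order $m$, and set $N=2^Km$. For
$0\le j\le K$, let $\mc B_j$ be the partition of $\{1,\ldots,N\}$ into $2^j$
consecutive intervals of equal length, the \emph{blocks of level $j$}. For
$j\ge1$, let $F_j$ be the orthogonal matrix which acts on each block of level
$j-1$, with halves $p$ and $q$, by
$$(p,q)\longmapsto\Big(\frac{p+q}{\sqrt2},\frac{p-q}{\sqrt2}\Big).$$

\begin{hyp}\label{hyp}
The matrices $\Pi_1,\ldots,\Pi_K$ are independent, and $\Pi_j$ acts on the blocks
of level $j$ by independent uniform signed permutations. The matrix $H_0$ is
deterministic, $K$ is fixed, and $m\to\infty$.
\end{hyp}

We define
$$U=F_1\Pi_1F_2\Pi_2\cdots F_K\Pi_K\,\big(I_{2^K}\otimes H_0/\sqrt m\big),
\qquad H=\sqrt N\,U.$$

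\begin{Th}\label{main}
The matrix $H$ is a Hadamard matrix. There are absolute constants $K$ and $c>0$
such that under Hypothesis \ref{hyp}, with probability tending to one, every
$x\in\{\pm1\}^N$ satisfies
\begin{equation}\label{eq:main}
\sum_{k=1}^N|(Hx)_k|\le0.97\,N^{3/2}
\qquad\text{and}\qquad
\sum_{k=1}^N\Big(|(Hx)_k|-\frac54\sqrt N\Big)_+^2\ge cN^2 .
\end{equation}
\end{Th}

Let $d(\ell_1^n,\ell_\infty^n)$ be the Banach--Mazur distance between the real
cross-polytope and the cube. For this distance too, the spectral bound is
$\sqrt n$.

\begin{cor}\label{cor}
As $n\to\infty$ through all integers,
$$G_n\le(0.97+o(1))\,n^{3/2},\quad D_n\ge\Big(\frac54-o(1)\Big)\sqrt n,\quad
d(\ell_1^n,\ell_\infty^n)\le(0.97+o(1))\sqrt n .$$
\end{cor}

\begin{rmk}
The \emph{excess} of a Hadamard matrix is the sum of its entries. By
\eqref{eq:main}, every matrix obtained from $H$ by changing signs of rows and
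columns has excess at most $0.97N^{3/2}$. Moreover, the binary code formed by the
rows of $H$ and $-H$ has covering radius less than $\frac N2-\frac58\sqrt N$. For
first order Reed--Muller codes, this radius is $\frac N2-(\frac12+o(1))\sqrt N$
by \cite{Schmidt}.
\end{rmk}

\begin{rmk}
We do not claim that $0.97$ and $5/4$ are optimal, and we do not prove that
$G_n/n^{3/2}$ or $D_n/\sqrt n$ converges. The value of $K$ given by the proof is
very large.
\end{rmk}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

Hadamard matrices exist in all orders $2^p12^q$. Since $\log12/\log2$ is
irrational, the ratio of two consecutive such orders tends to one. Hence Theorem
\ref{main} provides matrices $H$ of order $N=(1+o(1))n$, with $N\ge n$ or with
$N\le n$, as we prefer.

For $G_n$, take $N\ge n$ and let $A$ be an $n\times n$ submatrix of $H$. A sign
vector padded with zeros is an average of sign vectors, so the bound follows by
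convexity.

For $D_n$, take $N\le n$. Append to $H$ a copy of its first $n-N$ columns, then
$n-N$ arbitrary rows, and call the result $A$. For a sign vector $x=(x',x'')$, the
first $N$ coordinates of $Ax/\sqrt N$ are $Ux'+U(x'',0)$. Since
$\|U(x'',0)\|^2=(n-N)/N<c$ for large $n$, the second part of \eqref{eq:main} shows
that one of them exceeds $5/4$ in absolute value.

For the last bound, take $N\le n$. Let $A$ be the direct sum of $H$ and of the
Sylvester matrices whose orders form the binary expansion of $n-N$. Its norm from
$\ell_1^n$ to $\ell_\infty^n$ is $1$. As $H^{-1}=H^T/N$, the norm of $A^{-1}$ from
$\ell_\infty^n$ to $\ell_1^n$ is at most $0.97\sqrt N+O(\sqrt{n-N})$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We follow a sign vector $x$ through the layers, setting
$$u^K=(I_{2^K}\otimes H_0/\sqrt m)\,x,\qquad u^{j-1}=F_j\Pi_ju^j,\qquad
\text{so that }u^0=Ux .$$
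On each $B\in\mc B_j$, the vector $u^j$ is the image of $(x_k)_{k\in B}$ under an
orthogonal matrix which depends only on $\Pi_{j+1},\ldots,\Pi_K$. In particular
$\|u^j\|_B=1$. For $i<j$ we have
$$u^i=T_{i,j}\Pi_ju^j,\qquad T_{i,j}=F_{i+1}\Pi_{i+1}\cdots\Pi_{j-1}F_j .$$
An induction on $j$ gives the following property.
\begin{itemize}
\item[(S)] The matrix $T_{i,j}$ is orthogonal and preserves the blocks of level
$i$. A row with index in $B\in\mc B_i$ has exactly one nonzero entry in each block
of level $j$ contained in $B$, equal to $\pm2^{-(j-i)/2}$. Hence each column has
$2^{j-i}$ nonzero entries.
\end{itemize}
For $i=0$ and $j=K$, this shows that all entries of the orthogonal matrix $U$ are
$\pm N^{-1/2}$. Thus $H$ is a Hadamard matrix.

The rest of the proof uses two small parameters $\delta,\eps\in(0,1/2)$. We write
$\os$ for a quantity bounded in absolute value by a function of $(\delta,\eps)$
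alone, which tends to zero as $(\delta,\eps)\to0$. The \emph{localized vectors} of
level $j$ are the elements of
$$\mc L_j=\big\{w\in\mathbb Z^N:\ \#\{k:w_k\ne0\}\le\eps^2N,\ \
\|w\|_B\le1\text{ for all }B\in\mc B_j\big\}.$$
They satisfy $\sum_k|w_k|\le\eps N$, whence
\begin{equation}\label{eq:count}
\#\mc L_j\le\eps^{-\eps N}\sum_{w\in\mathbb Z^N}\eps^{\sum_k|w_k|}
=\eps^{-\eps N}\Big(\frac{1+\eps}{1-\eps}\Big)^N=e^{\os N}.
\end{equation}
For $w\in\mc L_j$ and $B\in\mc B_j$, we set $v_B=v_B(w)=1-\|w\|_B^2$.

We need three estimates. The first two are proved in Section \ref{sec:layers} and
the third in Section \ref{sec:gauss}. Call $Y\in\R^N$ \emph{$\delta$-typical} if
\begin{equation}\label{eq:typical}
\av_k\cos(\xi Y_k)\ge e^{-\|Y\|^2\xi^2/2}-\delta\xi^2\qquad\text{for all }\xi\in\R.
\end{equation}

\begin{Th}\label{th:loc}
For every $\delta$, there are $j_0\ge1$ and $\eps_0>0$ with the following
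property. If $\eps\le\eps_0$ and $j_0<j\le K$, then the event $\mc E_j$ that
$T_{0,j}w$ is $\delta$-typical for all $w\in\mc L_j$ has probability tending to
one.
\end{Th}

Say that $u\in\R^N$ \emph{splits at level $j$, with localized part}
$w\in\mc L_j$, if
\begin{equation}\label{eq:split}
\av_{B\in\mc B_j}W_2(\nu_{u-w,B},\mc N_{v_B})^2\le25\,\eps .
\end{equation}

\begin{Th}\label{th:split}
For all $\eps$ and $j_0$, there is $K$ such that, with probability tending to one,
for every $x\in\{\pm1\}^N$ there is $j\in(j_0,K]$ for which $u^j$ splits at level
$j$.
\end{Th}

The two sets that $Ux$ has to avoid are
$$\mc T_1=\{z\in\R^N:\av_k|z_k|\ge0.97\},\qquad\mc T_2=[-5/4,5/4]^N .$$
We also introduce the following function, which is nondecreasing and
$\frac32$-Lipschitz:
\begin{equation}\label{eq:psi}
\psi(v)=\begin{cases}\frac32v&\text{if }0\le v\le\frac14,\\[2pt]
\frac12\log(4v)+\frac12(1-v)&\text{if }\frac14\le v\le1.\end{cases}
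\end{equation}

\begin{Th}\label{th:gauss}
Let $\mc T\in\{\mc T_1,\mc T_2\}$, let $T$ be a possible value of $T_{0,j}$, and
let $w\in\mc L_j$ be such that $Y=Tw$ is $\delta$-typical. Let $\gamma$ have
independent coordinates, with law $\mc N_{v_B}$ on each $B\in\mc B_j$, and set
$Z=Y+T\gamma$. Let $\mc A(w)$ be the event
$$\max_{B\in\mc B_j}\big|\|\gamma\|_B-\sqrt{v_B}\big|\le\sqrt\eps,\qquad
\big|\|Z\|-1\big|\le6\sqrt\eps,\qquad\dist(Z,\mc T)\le7\sqrt\eps .$$
If $\delta$ and $\eps$ are smaller than an absolute constant, then
$$\p(\mc A(w))\le\exp\Big\{-N\Big(\av_B\psi(v_B)+0.004+\os\Big)\Big\}.$$
\end{Th}

\begin{proof}[Proof of \eqref{eq:main}]
We choose $\delta$ small, then $j_0$ and a small $\eps\le\eps_0$ by Theorem
\ref{th:loc}, then $K$ by Theorem \ref{th:split}. Fix $j\in(j_0,K]$ and
$\mc T\in\{\mc T_1,\mc T_2\}$. Condition on all the permutations except $\Pi_j$.
This determines $T=T_{0,j}$, the map $x\mapsto u^j$, and the event $\mc E_j$,
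which we assume to hold. For $w\in\mc L_j$, let $\mc X(w)$ be the set of sign
vectors for which $u^j$ splits at level $j$ with localized part $w$.

\emph{First step: the size of $\mc X(w)$.} Suppose this set is not empty, and let
$X$ be uniform on it. Put $s_B=\av_{k\in B}\Var X_k$. By orthogonality,
$s_B\le\E\|u^j(X)-w\|_B^2$. Moreover,
$\|u^j-w\|_B\le\sqrt{v_B}+W_2(\nu_{u^j-w,B},\mc N_{v_B})$. Hence \eqref{eq:split}
gives $\av_B(s_B-v_B)_+\le10\sqrt\eps+25\eps$. Let $h(v)$ be the entropy of a
random sign of variance $v$. By subadditivity of entropy and Lemma \ref{lem:h},
\begin{equation}\label{eq:X}
\frac1N\log\#\mc X(w)\le\av_kh(\Var X_k)\le\av_Bh(s_B)
\le\av_B\psi(v_B)+0.003+\os .
\end{equation}

\emph{Second step: one sign vector.} Fix $x\in\mc X(w)$. Let $\gamma'$ be
independent of $\Pi_j$ and distributed as the Gaussian vector of Theorem
\ref{th:gauss}. Let $\sigma$ be a permutation which, inside each block of level
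$j$, puts the coordinates of $\gamma'$ in the same order as those of $u^j-w$.
Given $\gamma'$, the matrix $\Pi_j\sigma$ has the law of $\Pi_j$. Therefore
$\gamma=\Pi_j\sigma\gamma'$ has the law of $\gamma'$. By the choice of $\sigma$,
$$\|Ux-T(\Pi_jw+\gamma)\|^2=\|u^j-w-\sigma\gamma'\|^2
=\av_BW_2(\nu_{u^j-w,B},\nu_{\gamma',B})^2 .$$

Let $\mc G$ be the event that $W_2(\nu_{\gamma',B},\mc N_{v_B})\le\sqrt\eps$ for
all $B\in\mc B_j$. It is independent of $\Pi_j$. By the law of large numbers, it
has probability at least $1/2$ for large $N$, uniformly in $w$. On $\mc G$ we have
$\|Ux-T(\Pi_jw+\gamma)\|\le6\sqrt\eps$. If in addition
$\dist(Ux,\mc T)\le\sqrt\eps$, then $\mc A(w')$ holds for $w'=\Pi_jw$. This vector
belongs to $\mc L_j$ and has the same block norms as $w$. Summing Theorem
\ref{th:gauss} over its possible values, we obtain
\begin{equation}\label{eq:onex}
\p\big(\dist(Ux,\mc T)\le\sqrt\eps\big)
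\le2\,\#\mc L_j\,\exp\Big\{-N\Big(\av_B\psi(v_B)+0.004+\os\Big)\Big\}.
\end{equation}

\emph{Third step: the union bound.} Sum \eqref{eq:onex} over $x\in\mc X(w)$ and
$w\in\mc L_j$. By \eqref{eq:count} and \eqref{eq:X}, the total is at most
$2e^{-(0.001+\os)N}$. This tends to zero if $\delta$ and $\eps$ were chosen small
enough. Now sum over $j$ and $\mc T$, and use Theorems \ref{th:loc} and
\ref{th:split}. With probability tending to one,
$\dist(Ux,\mc T_1\cup\mc T_2)>\sqrt\eps$ for all sign vectors $x$. This gives
\eqref{eq:main} with $c=\eps$.
\end{proof}

\section{Proof of Theorems \ref{th:loc} and \ref{th:split}}\label{sec:layers}

\subsection{A preliminary lemma}

\begin{lem}\label{lem:conc}
Let $0\le i<j\le K$ and $r=j-i$. Let $T$ be a possible value of $T_{i,j}$, let
$u\in\R^N$ be deterministic, and set $u'=T\Pi_ju$.
\begin{itemize}
\item[(a)] For $k\in B\in\mc B_i$, the coordinate $u'_k$ has the law of
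$2^{-r/2}\sum_{B'}X_{B'}$. Here $B'$ runs over the blocks of level $j$ contained
in $B$, the $X_{B'}$ are independent, and $X_{B'}$ is a uniformly chosen
coordinate of $u$ in $B'$ multiplied by a random sign.
\item[(b)] If $\Phi:\R^N\to\R$ varies by at most $D/N$ when one coordinate is
changed, then for $t>0$,
$$\p\big(|\Phi(u')-\E\Phi(u')|\ge t\big)\le
2\exp\Big(-\frac{t^2N}{8\cdot4^rD^2}\Big).$$
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from (S). For (b), we use Maurey's martingale \cite{Maurey}:
reveal the $N$ signed images of $\Pi_j$ one after the other. The conditional laws
given two different outcomes of one step can be coupled so that the vectors
$\Pi_ju$ differ in at most two coordinates. By (S), the vectors $u'$ then differ
in at most $2^{r+1}$ coordinates. So the martingale increments are at most
$2^{r+1}D/N$, and Azuma's inequality applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:loc}}

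Let $w\in\mc L_j$ and $Y=T_{0,j}w$, so that $\|Y\|\le1$. If $\xi^2\le8\delta$,
then \eqref{eq:typical} follows from $\cos t\ge1-t^2/2$ and from
$e^{-t}\le1-t+t^2/2$ for $t\ge0$. If $\xi^2\ge2/\delta$, it is trivial. In the
remaining range we have $\delta\xi^2\ge8\delta^2$, and both $\av_k\cos(\xi Y_k)$
and $e^{-\|Y\|^2\xi^2/2}$ are $1$-Lipschitz in $\xi$. It is thus enough to prove
\begin{equation}\label{eq:grid}
\av_k\cos(\xi Y_k)\ge e^{-\|Y\|^2\xi^2/2}-4\delta^2
\end{equation}
for $\xi$ in a finite $2\delta^2$-net of $[0,\sqrt{2/\delta}]$.

Write $Y=T_{0,j_0}\Pi_{j_0}u$ with $u=T_{j_0,j}w$, and condition on all the
permutations except $\Pi_{j_0}$. We have $\|u\|_B\le1$ for all $B\in\mc B_{j_0}$.
If $2^{j_0}\ge1/\delta$, Lemma \ref{lem:conc}(a) gives
$$\E\av_k\cos(\xi Y_k)\ge\prod_{B\in\mc B_{j_0}}
\Big(1-\frac{\xi^2\|u\|_B^2}{2^{j_0+1}}\Big)
\ge e^{-\|Y\|^2\xi^2/2}-\frac{\xi^4}{2^{j_0+3}} .$$
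Choose $j_0=j_0(\delta)$ so large that the last term is at most $2\delta^2$. By
Lemma \ref{lem:conc}(b) with $D=2$, the inequality \eqref{eq:grid} fails with
probability at most $2e^{-c_1N}$, where $c_1>0$ depends only on $\delta$. By
\eqref{eq:count}, we have $\#\mc L_j\le e^{c_1N/2}$ for $\eps\le\eps_0(\delta)$.
A union bound over $w$ and over the net concludes the proof. \qed

\subsection{Proof of Theorem \ref{th:split}}

\emph{Claim:} there are $R\ge1$ and $c_2>0$, depending only on $\eps$, with the
following property. Let $R\le j\le K$, fix $x$, and condition on
$\Pi_{j+1},\ldots,\Pi_K$. If $N$ is large enough in terms of $K$ and $\eps$, then
with probability at least $1-e^{-c_2N}$, the vector $u^{j-r}$ splits at level
$j-r$ for some $1\le r\le R$.

The claim implies the theorem. Indeed, take an integer $E\ge1/c_2$ and
$K=j_0+1+ER$. Apply the claim successively with $j=K,K-R,\ldots,K-(E-1)R$. For a
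given $x$, all $E$ attempts fail with probability at most $e^{-N}$, and there are
only $2^N$ sign vectors.

To prove the claim, let $\beta$ be the bounded Lipschitz distance between laws,
defined by the $1$-Lipschitz test functions bounded by $1$. There is $C_\eps$ such
that every law $\nu$ with second moment $s\le1$ satisfies
\begin{equation}\label{eq:BL}
W_2(\nu,\mc N_s)^2\le\eps^2/2+C_\eps\,\beta(\nu,\mc N_s).
\end{equation}
This follows by compactness: the left side is at most $4$, and weak convergence
together with convergence of the second moments implies convergence in $W_2$. Set
$t=\eps^2/(6C_\eps)$. By Lindeberg's theorem, there is $\eta\in(0,1)$ such that
any sum of independent symmetric variables bounded by $\eta$, with total variance
$s\le1$, has a law within $\beta$-distance $t$ of $\mc N_s$.

Write $u=u^j$. For $r\ge1$, call a coordinate \emph{small} if
$|u_k|\le\eta2^{r/2}$, \emph{large} if $|u_k|>2^{r/2}/\eps$, and \emph{medium}
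otherwise. This gives a decomposition $u=u^{\rm s}+u^{\rm m}+u^{\rm l}$ with
disjoint supports. A coordinate is medium for at most $1+2\log_2(1/(\eta\eps))$
values of $r$. As $\|u\|=1$, there is therefore $r\le R=R(\eps)$ for which
$\|u^{\rm m}\|\le\eps$. Fix this $r$, set $i=j-r$, and condition also on
$T=T_{i,j}$.

\emph{The large coordinates.} There are at most $\eps^22^{-r}N$ of them. By (S),
$w^\circ=T\Pi_ju^{\rm l}$ has at most $\eps^2N$ nonzero coordinates, and
$\|w^\circ\|_B=\|u^{\rm l}\|_B\le1$ for $B\in\mc B_i$. Rounding each coordinate
toward zero gives $w\in\mc L_i$ with $\|w-w^\circ\|\le\eps$.

\emph{The small coordinates.} Let $g=T\Pi_ju^{\rm s}$. For $B\in\mc B_i$, the
number $s_B=\|g\|_B^2=\|u^{\rm s}\|_B^2$ is not random. By Lemma
\ref{lem:conc}(a) and the choice of $\eta$, we have
$\beta(\E\nu_{g,B},\mc N_{s_B})\le t$. The coordinates of $g$ are bounded by
$2^R$, so finitely many test functions determine $\beta(\nu_{g,B},\E\nu_{g,B})$ up
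to any given accuracy. By Lemma \ref{lem:conc}(b) applied to each of them, this
distance has expectation at most $t$ for large $N$. Thus
$$\Phi(g)=\av_{B\in\mc B_i}\beta(\nu_{g,B},\mc N_{s_B})$$
has expectation at most $2t$. Now $\Phi$ satisfies the assumption of Lemma
\ref{lem:conc}(b) with $D=2$. Hence $\Phi(g)\le3t$ with probability at least
$1-e^{-c_2N}$, where $c_2$ depends only on $t$ and $R$. On this event,
\eqref{eq:BL} gives $\av_BW_2(\nu_{g,B},\mc N_{s_B})^2\le\eps^2$.

Finally, $\|u^i-w-g\|\le2\eps$, and
$$v_B(w)-s_B=\|u^{\rm m}\|_B^2+\|w^\circ\|_B^2-\|w\|_B^2$$
is nonnegative, with average at most $3\eps$. Since
$W_2(\mc N_s,\mc N_v)^2\le|v-s|$, Minkowski's inequality yields
$$\Big(\av_BW_2(\nu_{u^i-w,B},\mc N_{v_B})^2\Big)^{1/2}
\le2\eps+\eps+\sqrt{3\eps}\le5\sqrt\eps .$$
This is \eqref{eq:split}, and the claim is proved. \qed

\section{Proof of Theorem \ref{th:gauss}}\label{sec:gauss}

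Throughout this section, we set $v=\av_Bv_B$ and $a=\|Y\|$, so that $a^2=1-v$. We
may assume that $\mc A(w)$ is not empty. On this event,
\begin{equation}\label{eq:gram}
\|Z\|^2=1+\os,\qquad\|Z-Y\|^2=v+\os,\qquad\langle Z,Y\rangle=a^2+\os,
\end{equation}
where the third relation follows from the first two.

\subsection{Preliminary lemmas}

The first lemma compares $Y$ with a Gaussian vector. The use of product
representations for such comparisons is classical in Lee--Yang theory
\cite{Newman}.

\begin{lem}\label{lem:LY}
Let $F(y)=b_0+b_1y^2+\sum_p\log(1+c_py^2)$, with $b_0,b_1\in\R$, $c_p>0$ and
$\sum_pc_p<\infty$. Then
$$\av_kF(Y_k)\le\E F(a\zeta)+2\delta\sum_pc_p .$$
This applies to $F(y)=\log\cosh(\lambda y)$, for which $2\sum_pc_p=\lambda^2$.
\end{lem}

\begin{proof}
The term $b_0+b_1y^2$ contributes equally to both sides. For the others, we have
$$\log(1+cy^2)=\int_0^\infty(1-\cos\xi y)\,\frac{2e^{-\xi/\sqrt c}}{\xi}\,\ud\xi,
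\qquad\int_0^\infty\xi^2\,\frac{2e^{-\xi/\sqrt c}}{\xi}\,\ud\xi=2c,$$
and it suffices to integrate \eqref{eq:typical}. The last assertion follows from
Euler's product for $\cosh$.
\end{proof}

\begin{lem}\label{lem:v}
If $\delta$ and $\eps$ are small, then $v\ge v_*$, where $v_*=0.15$ for $\mc T_1$
and $v_*=2/17$ for $\mc T_2$.
\end{lem}

\begin{proof}
We may assume $a^2\ge1/2$. By \eqref{eq:gram}, there is $z\in\mc T$ with
$\|z\|=1+\os$ and $\langle z,Y/a\rangle=a+\os$.

Let $\mc T=\mc T_1$. We have $\lambda|y|-\log2\le\log\cosh\lambda y\le\lambda|y|$.
Lemma \ref{lem:LY} with $\lambda=\delta^{-1/2}$ therefore gives
$\av_k|Y_k|/a\le\sqrt{2/\pi}+\os$. So the angle between $(|Y_k|)_k$ and
$(1,\ldots,1)$ is at least $\arccos\sqrt{2/\pi}+\os$. The angle between
$(|z_k|)_k$ and $(1,\ldots,1)$ is at most $\arccos0.97+\os$. By the triangle
inequality for angles,
$$a\le0.97\sqrt{2/\pi}+\sqrt{(1-0.97^2)(1-2/\pi)}+\os<0.921 .$$
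Hence $v>0.15$.

Let $\mc T=\mc T_2$. The Legendre transform of $\log\cosh$ is
$\sum_{l\ge1}\frac{p^{2l}}{2l(2l-1)}\le p^2\log2$ on $[-1,1]$. Thus
$pq\le\log\cosh q+p^2\log2$ for $|p|\le1$. We take $p=4z_k/5$ and
$q=\lambda Y_k/a$, average over $k$, and use Lemma \ref{lem:LY}. Since the density
of $|\zeta|$ is at most $\sqrt{2/\pi}$,
$$\E\log\cosh\lambda\zeta=\lambda\sqrt{2/\pi}-\log2+\E\log(1+e^{-2\lambda|\zeta|})
\le\sqrt{2/\pi}\Big(\lambda+\frac{\pi^2}{24\lambda}\Big)-\log2 .$$
For $\lambda=8/3$, we get
$$a\le\frac54\Big\{\sqrt{2/\pi}\Big(1+\frac{\pi^2}{24\lambda^2}\Big)
-\frac{9\log2}{25\lambda}\Big\}+\os=0.9380\ldots+\os<0.939 .$$
Hence $v>0.118>2/17$.
\end{proof}

\begin{lem}\label{lem:Psi}
If $\delta$ and $\eps$ are small, there are a deterministic function
$\Psi:\R^2\to\R$ and a number $\Delta\ge0.004/v$ such that
$\av_k\Psi(Z_k,Y_k)\ge\os$ on $\mc A(w)$, and
\begin{equation}\label{eq:Psi}
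\av_k\log\int_\R e^{\Psi(z,Y_k)}\,\ud z\le
\frac12\log\frac{\pi ev}2-\Delta+\os .
\end{equation}
\end{lem}

\begin{proof}
For an even weight $\rho\ge0$, set
$$\Psi(z,y)=\log\rho(z)+\frac{2zy-a^2z^2-y^2}{2v},\qquad
F(y)=\log\int e^{\Psi(z,y)}\,\ud z .$$
By \eqref{eq:gram} and Lemma \ref{lem:v}, we have on $\mc A(w)$
$$\av_k\Psi(Z_k,Y_k)=\av_k\log\rho(Z_k)+\os .$$
A Gaussian integration, using $a^2+v=1$, gives
$\E e^{\Psi(z,a\zeta)}=\sqrt v\,\rho(z)$. Suppose that $F$ has the form required
in Lemma \ref{lem:LY}, with $\sum_pc_p$ bounded by an absolute constant. Then that
lemma and Jensen's inequality give
$$\av_kF(Y_k)\le\log\E e^{F(a\zeta)}+\os=\log\Big(\sqrt v\int\rho\Big)+\os .$$
This is \eqref{eq:Psi}, with $\Delta$ defined by
$\int\rho=\sqrt{\pi e/2}\,e^{-\Delta}$. It remains to choose $\rho$.

\emph{The case of $\mc T_1$.} Let $\tau=0.97$, $s=1-\tau^2=0.0591$, and
$$\rho(z)=2\cosh(\tau z/s)\exp\Big(\frac{1-2\tau^2-z^2}{2s}\Big).$$
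Since $2\cosh t\ge e^{|t|}$, we have $\av_k\log\rho(Z_k)\ge\os$ on $\mc A(w)$. A
Gaussian integration shows that $F(y)=b_0+b_1y^2+\log\cosh\lambda y$, with
$\lambda=\tau/(v+sa^2)\le1/v_*$. Finally $\int\rho=2\sqrt{2\pi es}$. Hence
$\Delta=-\frac12\log(16s)>0.0279$, and $\Delta v_*>0.004$.

\emph{The case of $\mc T_2$.} Let $\theta=15/4$, and consider first
$$\rho(z)=e^{\theta(z^2-1)}\mathbf 1_{|z|\le5/4}.$$
Since $v\ge2/17$, we have $a^2/(2v)\le\theta$. So $\rho(z)e^{-a^2z^2/(2v)}$ is
positive and nondecreasing on $[0,5/4]$. By Theorem \ref{th:polya}, $F$ has the
required form, with $2\sum_pc_p\le(5/(4v_*))^2$. Moreover,
$$\int\rho=\frac52\,e^{-15/4}\sum_{l\ge0}\frac{(375/64)^l}{l!\,(2l+1)}
=1.980\ldots,\qquad\sqrt{\pi e/2}=2.066\ldots$$
Hence $\Delta>0.04$, and $\Delta v_*>0.004$.

As $Z$ is only close to $\mc T_2$, we actually define $\Psi$ with the weight
$$\rho_M(z)=\exp\big\{\theta(z^2-1)-M(|z|-5/4)_+^2\big\},\qquad M=\eps^{-1/2}.$$
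On $\mc A(w)$ we have $M\av_k(|Z_k|-5/4)_+^2\le49\sqrt\eps$, so that
$\av_k\log\rho_M(Z_k)\ge\os$. Let $F_M$ be the function $F$ associated with
$\rho_M$. As $M\to\infty$, it converges to $F$ uniformly for $v\in[v_*,1]$ and $y$
in a compact set. For large $M$, we also have
$F_M(y)-F(y)\le C(1+|y|+y^2/M)$ for all $y$, with $C$ absolute. These two facts
give $F_M(y)\le F(y)+\os(1+y^2)$. Since $\|Y\|\le1$, the bound \eqref{eq:Psi} is
preserved.
\end{proof}

\subsection{Proof of Theorem \ref{th:gauss}}

The variances $v_B$ can be very uneven, so the coordinates of $T\gamma$ need not
be close to independent. We first cap the variances, and then apply the Gaussian
H\"older inequality. Set
$$\kappa=\av_B\min(1,4v_B),\qquad\text{so that }v\le\kappa\le1 .$$

Let $\widetilde\p$ be the law under which $\gamma$ has independent centered
Gaussian coordinates, of variance $\min(v_B,1/4)$ on $B$. A block with $v_B>1/4$
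contributes to the density $\ud\p/\ud\widetilde\p$ the factor
$$\exp\Big\{\#B\,\Big(-\frac12\log(4v_B)
+\Big(2-\frac1{2v_B}\Big)\|\gamma\|_B^2\Big)\Big\},$$
and the other blocks contribute $1$. On $\mc A(w)$, we have
$\|\gamma\|_B^2=v_B+\os$. As $\av_B(2v_B-\frac12)_+=2v-\frac\kappa2$, we obtain
\begin{equation}\label{eq:tilt}
\p(\mc A(w))\le\widetilde\p(\mc A(w))\,
\exp\Big\{N\Big(-\frac12\av_B\log^+(4v_B)+2v-\frac\kappa2+\os\Big)\Big\}.
\end{equation}

Under $\widetilde\p$, the covariance matrix of $G=T\gamma$ is at most $I/4$. By
(S), all its diagonal entries equal $\kappa/4$. Theorem \ref{th:CDP} therefore
applies with $p=1/\kappa$. We use it with
$$f_k(t)=\exp\{\kappa\Psi(Y_k+t,Y_k)+2t^2\},\qquad\text{for which}\quad
\widetilde\E f_k(G_k)^{1/\kappa}=\sqrt{\frac2{\pi\kappa}}\int e^{\Psi(z,Y_k)}\,\ud z .$$
On $\mc A(w)$, we have $\prod_kf_k(G_k)\ge e^{(2v+\os)N}$, by \eqref{eq:gram} and
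Lemma \ref{lem:Psi}. Markov's inequality and \eqref{eq:Psi} give
$$\widetilde\p(\mc A(w))\le
\exp\Big\{N\Big(-2v+\frac\kappa2\log\frac{ev}\kappa-\kappa\Delta+\os\Big)\Big\}.$$
We insert this in \eqref{eq:tilt}. Since $\kappa\log(v/\kappa)\le v-\kappa$ and
$\kappa\Delta\ge v\Delta\ge0.004$,
$$\frac1N\log\p(\mc A(w))\le-\frac12\av_B\log^+(4v_B)-\frac{\kappa-v}2-0.004+\os .$$
By \eqref{eq:psi}, the first two terms on the right add up to $-\av_B\psi(v_B)$.
\qed

\section{Appendix: technical results}

\begin{lem}\label{lem:h}
The entropy $h(v)$ of a $\{\pm1\}$-valued variable of variance $v\in[0,1]$ is a
concave function of $v$, and $h(v)\le\psi(v)+0.003$.
\end{lem}

\begin{proof}
The expansion $h(v)=\log2-\sum_{l\ge1}\frac{(1-v)^l}{2l(2l-1)}$ shows that $h$ is
concave and that $h(v)\le\log2-\frac12(1-v)$. For $v\ge1/4$, it follows that
$\psi(v)-h(v)\ge\frac12\log v+1-v$. The right side is concave, and nonnegative at
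$v=1/4$ and at $v=1$. Hence $h\le\psi$ on $[1/4,1]$.

For $v\le1/4$, write $v=4p(1-p)$ with $p\le0.07$. Then $\psi(v)=6p(1-p)$ and
$h(v)\le p\log(e/p)$. If $p\ge0.02$, then $h(v)\le5p\le\psi(v)$. If $p\le0.02$,
then
$$h(v)-\psi(v)\le p\log(e/p)-5.88\,p\le e^{-5.88}<0.003 .\qedhere$$
\end{proof}

The next result is a Gaussian form of the Brascamp--Lieb inequality. It is a
special case of Theorem 1 of Chen, Dafnis and Paouris \cite{CDP}.

\begin{Th}\label{th:CDP}
Let $G$ be a centered Gaussian vector of $\R^N$ whose covariance matrix satisfies
$\Sigma\le p\operatorname{diag}(\Sigma_{11},\ldots,\Sigma_{NN})$ in the sense of
quadratic forms, with $p\ge1$. Then for all measurable $f_1,\ldots,f_N\ge0$,
$$\E\prod_kf_k(G_k)\le\prod_k\big(\E f_k(G_k)^p\big)^{1/p}.$$
\end{Th}

\begin{Th}\label{th:polya}
Let $f$ be an even probability density on $[-b,b]$, positive and nondecreasing on
$[0,b]$. Then there are $c_p>0$ with $2\sum_pc_p\le b^2$ such that
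$$\int_{-b}^be^{zy}f(z)\,\ud z=\prod_p(1+c_py^2).$$
\end{Th}

\begin{proof}
P\'olya \cite{Polya} proved that for such an $f$, the entire function
$y\mapsto\int_0^bf(z)\cos(zy)\,\ud z$ has only real zeros. So the Laplace
transform of $f$ is an even entire function of order at most one with only
imaginary zeros. The product is its Hadamard factorization. Comparing the second
derivatives at $0$ shows that $2\sum_pc_p$ is the variance of $f$.
\end{proof}

\end{document}
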